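\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\HR}{\mathbb{H}^2\times\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Non-orientable minimal surfaces of least total curvature in $\HR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Hauswirth and Rosenberg, the total curvature of a complete
minimal surface in $\HR$ is either infinite or a multiple of $-2\pi$. Many
examples with finite total curvature are now known, and those described in the
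literature are orientable.

We determine the possible total curvatures of non-orientable surfaces, for
every genus. Given $k\geq1$, there is a complete non-orientable minimal surface
in $\HR$ with genus $k$ and total curvature $-2\pi d$ if and only if $d$ is an
integer and $d\geq k+2$. All these values are taken by properly immersed
surfaces with one end. In particular, the least absolute total curvature of a
non-orientable surface is $6\pi$, and only M\"obius strips attain it.
\end{abstract}

\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary
53C42, 53C43

\section{Introduction}

The study of complete non-orientable minimal surfaces with finite total
curvature in $\R^3$ goes back to Meeks~\cite{meeks}. Such a surface $M$ is a
connected sum of $k\geq1$ projective planes with finitely many points removed,
and $k$ is called its genus. Its total curvature $C(M)=\int_MK$ is at most
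$-2\pi(k+2)$, and it is natural to ask for which genera this bound is sharp.
Meeks' M\"obius strip attains it for $k=1$, and L\'opez's Klein
bottle~\cite{lopez} for $k=2$. Examples of any genus exist (see the
survey~\cite{lm} and the recent paper~\cite{al}), but we know of no published
one that attains the bound with $k\geq3$.

Hauswirth and Rosenberg~\cite{hr} laid the foundations of the theory of finite
total curvature in $\HR$, which was developed further in~\cite{hmr,hnst}. The
ideal Scherk graphs of~\cite{cr,nr} were followed by the horizontal catenoids
and $k$-noids of Morabito and Rodr\'\i guez~\cite{mr} and Pyo~\cite{p}, the
twisted Scherk surfaces of Pyo and Rodr\'\i guez~\cite{pr}, and the surfaces of
positive genus of Mart\'\i n, Mazzeo and Rodr\'\i guez~\cite{mmr} and
Castro-Infantes and Manzano~\cite{cm}. Recently, Castro-Infantes and
Rodr\'\i guez~\cite{cir} have studied the embedded surfaces with total curvature
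$-4\pi$ and $-6\pi$, and have listed the known examples. All of them are
orientable. To our knowledge, the least total curvature problem for
non-orientable surfaces in $\HR$ had not been solved for any genus.

Here we solve it for all genera. We prove that the finite total curvatures of
complete non-orientable minimal surfaces of genus $k$ in $\HR$ are exactly
\[
-2\pi(k+2),\quad -2\pi(k+3),\quad -2\pi(k+4),\quad\dots
\]
(Theorem~\ref{th:main}). Thus the surfaces of Meeks and L\'opez have
counterparts in $\HR$, which are the first two terms of an infinite sequence of
extremal surfaces. On the other hand, Meeks' theorem that $C(M)/2\pi$ has the
parity of $k$ in $\R^3$ does not carry over: there are M\"obius strips with
total curvature $-8\pi$. We also realize every non-orientable finite topology,
and find the least total curvature for any even genus and any number $n\geq3$ of
ends.

The examples are built in Section~\ref{sec:examples}, by placing Scherk graphs
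at widely separated heights and joining them along vertical strips. For an
extremal surface of genus $k$ we need $k+2$ Scherk graphs whose vertices are
chosen among only six ideal points. Six points have three moduli, so in general
their position cannot solve the period problem. We solve it by adjusting the
heights, which requires the leading term of the exponentially small interaction
between two consecutive graphs. The lower bound is proved in
Section~\ref{sec:least}.

\section{Preliminaries}

We regard $\HH$ as the upper sheet of the hyperboloid $\langle x,x\rangle=-1$
in Lorentz $3$-space, so an ideal point is a ray of future null vectors. If
$P,P'$ are non-proportional future null vectors, we set
\[
\lambda(P,P')=\log\left(-\tfrac12\langle P,P'\rangle\right).
\]
This is the signed distance between the associated horocycles (see
Penner~\cite{penner}), and $\lambda(e^cP,P')=\lambda(P,P')+c$. For four ideal
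points in cyclic order, the number
\begin{equation}\label{eq:cross}
\lambda(P_2,P_3)+\lambda(P_4,P_1)-\lambda(P_1,P_2)-\lambda(P_3,P_4)
\end{equation}
does not depend on the null vectors $P_i$ representing them. For the points
$-1,0,x,\infty$ of the half-plane model it equals $2\log x$. Hence it
determines the labelled ideal quadrilateral up to isometry, and it vanishes
precisely when the diagonals are orthogonal. In that case we call the
quadrilateral a {\it square}.

Surfaces are connected and immersed, without branch points. Given a minimal
immersion $X=(F,h):M\to\HR$, we denote by $\nu$ the vertical component of a
local unit normal.

\begin{theorem}[\cite{hr}, see also~\cite{hnst}]\label{th:hr}
A complete orientable minimal surface $M$ in $\HR$ with finite total curvature
is conformally a closed Riemann surface minus $n\geq1$ points. At the $i$-th
puncture $\nu$ tends to zero, and the holomorphic form $\partial h$ has a pole,
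whose order we write as $m_i+2$. Moreover,
\begin{equation}\label{eq:total}
C(M)=2\pi\big(\chi(M)-N\big),\qquad\text{where }N=\sum_{i=1}^n(m_i+1).
\end{equation}
\end{theorem}

Pyo and Rodr\'\i guez~\cite{pr} showed that $m_i\geq0$, so $N\geq n$. An end
with $m_i=0$ is called {\it planar}. If $M$ is non-orientable, we apply
Theorem~\ref{th:hr} to its orientation cover. Each end of $M$ lifts to two ends
with the same $m_i$, so~\eqref{eq:total} remains valid, now with
$\chi(M)=2-k-n$.

Let us recall the local description of minimal surfaces used in~\cite{hr}. Away
from the critical points of $h$ there is a conformal coordinate $w=x+iy$ with
$y=h$. The induced metric is $\cosh^2\omega\,|dw|^2$, where $\nu=\tanh\omega$
and
\begin{equation}\label{eq:sg}
\Delta\omega=\sinh\omega\cosh\omega .
\end{equation}
The second fundamental form has $|A|^2=2|\nabla\omega|^2/\cosh^4\omega$. Here
$\Delta$ and $\nabla$ refer to the flat metric $|dw|^2$. Conversely,
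\eqref{eq:sg} is the integrability condition of the system
\begin{equation}\label{eq:frame}
\begin{aligned}
dF&=\cosh\omega\,dx\,e_1+\sinh\omega\,dy\,e_2,\\
de_1&=\cosh\omega\,dx\,F+\theta\,e_2,\\
de_2&=\sinh\omega\,dy\,F-\theta\,e_1,
\end{aligned}
\qquad\qquad \theta=\omega_x\,dy-\omega_y\,dx,
\end{equation}
for a map $F$ into $\HH$ and a positive orthonormal frame $(e_1,e_2)$ along it.
On a simply-connected domain the solution is unique up to an
orientation-preserving isometry of $\HH$, and $(F,y)$ is a conformal minimal
immersion. The system is invariant under
\begin{equation}\label{eq:flip}
(x,y,\omega,e_1,e_2)\longmapsto(-x,y,-\omega,-e_1,-e_2).
\end{equation}
This invariance is what allows us to use it on non-orientable surfaces.

We write $\varphi=|\omega|+|\nabla\omega|$. The exponential decay of $\varphi$,
and the fact that $F$ maps horizontal lines close to geodesics, are standard in
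the theory of harmonic maps~\cite{httw,minsky,wolf}. We need the following
versions.

\begin{lemma}\label{lem:decay}
If $\omega$ solves~\eqref{eq:sg} on a Euclidean disk of radius $d\geq1/2$, then
$\varphi\leq Ce^{-9d/10}$ at its center, for a universal constant $C$.
\end{lemma}

\begin{proof}
The radial function $\log\big(2/(\frac1{16}-r^2)\big)$ is a supersolution
of~\eqref{eq:sg} on a disk of radius $1/4$, and it blows up at the boundary.
Hence $|\omega|\leq\log32$ on the concentric disk of radius $d-1/4$. As
$\Delta\omega=q\omega$ with $q\geq1$, the maximum principle gives
$|\omega|\leq (\log32)\,I_0(r)/I_0(d-1/4)$ there, where
$I_0(r)\sim e^r/\sqrt{2\pi r}$ is the modified Bessel function. The interior
gradient estimate finishes the proof.
\end{proof}

\begin{lemma}\label{lem:line}
Let $\omega,F,e_1,e_2$ solve~\eqref{eq:sg} and~\eqref{eq:frame}.
\begin{enumerate}
\item If $\varphi\leq Ce^{-|x|/10}$ on a horizontal half-strip, then the
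corresponding limit
\[
\ell^\pm=\lim_{x\to\pm\infty}e^{-|x|}(F\pm e_1)
\]
is a non-zero null vector independent of $y$. The rate of convergence along a
horizontal ray depends only on $C$, its initial point and the frame there.
\item Suppose that this bound holds on a whole strip, and that on one of its
horizontal lines $\delta=\|\varphi\|_{L^1}+\|\varphi\|_{L^\infty}<1$. Then
\begin{equation}\label{eq:quadratic}
\lambda(\ell^+,\ell^-)=\frac1{4\pi}\int_\R\left(|\widehat\omega|^2-
\frac{|\widehat{\omega_y}|^2}{1+\xi^2}\right)d\xi+O(\delta^4),
\end{equation}
where $\widehat f(\xi)=\int e^{-i\xi x}f\,dx$ is computed on that line, and the
implied constant is universal.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n_\pm=F\pm e_1$. Along a horizontal line,
\[
n_\pm'=\pm\cosh\omega\,n_\pm\mp\omega_y\,e_2,\qquad
e_2'=\tfrac12\omega_y(n_+-n_-).
\]
So $Z=e^{-x}(n_+,e_2,n_-)$ solves $Z'=(\operatorname{diag}(0,-1,-2)+E)Z$, with
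$E=O(\varphi)$. By Gronwall's inequality $Z$ is bounded as $x\to+\infty$. Then
its first entry converges, at a uniform rate, and the other two tend to zero.
In the basis $Z(x_0)$, the coordinates of the limit are
$(1,0,0)+O(\int_{x_0}^\infty\varphi)$, so $\ell^+\neq0$. Finally,
$\partial_y(e^{-x}n_+)=(\sinh\omega+\omega_x)e^{-x}e_2\to0$. The statement for
$\ell^-$ follows from~\eqref{eq:flip}.

For the second item, fix $R>0$ and the null vector $\ell=n_-(-R)$. Let
$\alpha=-\langle\ell,n_+\rangle$ and $\vartheta=\langle\ell,e_2\rangle/\alpha$.
Since $\ell$ is null, $-\langle\ell,n_-\rangle=\alpha\vartheta^2$. Therefore
\[
(\log\alpha)'=\cosh\omega+\omega_y\vartheta,\qquad
\vartheta'=-\vartheta\cosh\omega-\tfrac12\omega_y(1+\vartheta^2),
\]
with $\alpha(-R)=2$ and $\vartheta(-R)=0$. It follows that
$|\vartheta|\leq\delta$ and $\alpha>0$ for all $x\geq-R$, and then that
\[
\vartheta(x)=-\frac12\int_{-R}^xe^{-(x-x')}\omega_y(x')\,dx'+O(\delta^3).
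\]
Now $\lambda(\ell^+,\ell^-)$ is the limit of $\log(\alpha(R)/2)-2R$, and hence
equals
\[
\frac12\int\omega^2\,dx-\frac14\iint
e^{-|x-x'|}\omega_y(x)\,\omega_y(x')\,dx\,dx'+O(\delta^4).
\]
Plancherel's formula turns this into~\eqref{eq:quadratic}.
\end{proof}

\section{Non-orientable examples with finite total curvature}
\label{sec:examples}

Over every square there is a Scherk minimal graph, with boundary values
$+\infty$ on two opposite sides and $-\infty$ on the other two~\cite{cr,nr}. As
the height increases, its level curves pass from one pair of opposite sides to
the other pair. A horizontal catenoid with a large neck makes this transition
and later undoes it: in the limit it splits into two Scherk graphs
(see~\cite{mmr}). We are going to realize longer sequences of transitions. As
in Traizet's work in $\R^3$~\cite{traizet}, existence will be reduced to a
condition on a finite configuration of points.

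Let $V$ be a set of $2N$ labels, and $p$ a map from $V$ to the ideal boundary
of $\HH$, not necessarily injective. A {\it pairing} is a partition of $V$ into
unordered pairs. A {\it move} replaces two pairs $ab,cd$ of a pairing by
$bc,da$. It is allowed only when $p(a),p(b),p(c),p(d)$ are the consecutive
vertices of a square, in either sense.

\begin{definition}\label{def:chain}
A {\it chain} is a sequence of pairings $W_0,\dots,W_s$, $s\geq1$, each one
obtained from the previous one by a move, such that:
\begin{enumerate}
\item the graph $G$ with vertex set $V$ and edge set $W_0\cup\dots\cup W_s$ is
connected;
\item for $0<j<s$, move $j+1$ removes some pair created by move $j$.
\end{enumerate}
Let $Q_j$ be the square of move $j$. The pair in item 2 gives a common side of
$Q_j$ and $Q_{j+1}$. We set $\sigma_j=1$ if this geodesic separates the two
squares, and $\sigma_j=-1$ otherwise. (If there are two such pairs, the squares
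coincide and $\sigma_j=-1$.)

Fix null vectors $P^0=(P^0_a)_{a\in V}$ representing $p$. For null vectors
$P=(P_a)_{a\in V}$ close to them, let $L_j=\sum_{ab\in W_j}\lambda(P_a,P_b)$.
The chain is {\it admissible} if there are $P$ arbitrarily close to $P^0$ with
\begin{equation}\label{eq:adm}
L_s=L_0,\qquad \sigma_j(L_j-L_0)>0\quad\text{for }0<j<s .
\end{equation}
\end{definition}

By item 1, each pair occurring in a chain takes part in some move. So its two
ideal points are distinct, and $L_j$ is well defined. At $P^0$ all the $L_j$
are equal.

\begin{proposition}\label{prop:chain}
For every admissible chain there is a complete minimal immersion in $\HR$ of a
surface $S$ with $\chi(S)=N-s$ and total curvature $-2\pi s$. The ends of $S$
correspond to the components of the graph $(V,W_0\cup W_s)$, and $S$ is
orientable if and only if $G$ is bipartite.
\end{proposition}

The next three subsections prove this proposition, and the last one applies it.

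\subsection{The flat surface of a chain}

Choose heights $t_1<\dots<t_s$ whose gaps $T_j=t_{j+1}-t_j$ are all at least
$T\geq4$, and put $t_0=-\infty$, $t_{s+1}=+\infty$. Suppose that a pair $ab$ is
created by move $i$ and next removed by move $j$. We allow $i=0$ if it is
present from the beginning, and $j=s+1$ if it stays to the end. To each such
occurrence of a pair we associate a flat {\it band}
$\beta=\R\times(t_i,t_j)$, with coordinates $(x,y)$. We give the label $a$ to
the direction $x\to+\infty$ and the label $b$ to the opposite one.

We mark a point on each boundary line of a band. If $\beta$ has two boundary
lines we call it {\it bounded}, and take the marks to be $(0,t_i)$ and
$(\tau_\beta,t_j)$. The offsets $\tau_\beta$ range over $[-B,B]$, where $B$
will be fixed later. Otherwise $\beta$ is a half-plane, marked at $x=0$. Each
mark divides its line into two labelled rays.

If move $j$ replaces $ab,cd$ by $bc,da$, then at height $t_j$ each of these
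four labels is carried by one ray of a band below and one ray of a band above.
We identify these two rays isometrically. This produces a complete flat surface
$S$, on which $y$ is globally defined, with one cone point $o_j$ of angle
$4\pi$ for each move. The rays $a,b,c,d$ leave $o_j$ in this cyclic order.

The surface $S$ has the topology stated in Proposition~\ref{prop:chain}. It is
connected because $G$ is. There are $N+2s$ bands, $2N$ of which are
half-planes. So $S$ retracts onto a graph with $s$ vertices and $2s-N$ edges,
and $\chi(S)=N-s$. Going around an end, one crosses lower and upper half-planes
alternately, passing from each one to the next through a common label. Thus one
follows a component of $W_0\cup W_s$. Finally, to orient a band is to declare
one of its two labels positive and the other negative. These orientations match
along the rays exactly when each label gets the same sign in all its bands,
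which can be arranged if and only if $G$ is bipartite.

Let $U_j\subset S$ be the union of $o_j$, its four rays and the four adjacent
open bands. These sets are open and simply-connected, they cover $S$, and
$U_i\cap U_j$ is the union of the bands going from $t_i$ to $t_j$. We orient
$U_j$ so that the rays $a,b,c,d$ turn around $o_j$ in the same sense as
$p(a),p(b),p(c),p(d)$ turn around $Q_j$. Then $U_j$ is identified, as an
oriented flat surface, with a domain of the cone
$\mathcal C=(\C,|d(z^2)|^2)$, with $y-t_j=\operatorname{Im}z^2$. This domain
contains the disk of radius $T$ about the vertex.

In view of~\eqref{eq:flip}, we look for a solution $\omega$ of~\eqref{eq:sg} on
the orientation cover of $S$ that is odd under the deck transformation. In a
band or in $U_j$, the letter $\omega$ will mean its value for the given
orientation. At the cone points we require that
\begin{equation}\label{eq:sing}
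v=\omega+\log|z|\quad\text{be smooth on }U_j .
\end{equation}
In terms of $v$, equation~\eqref{eq:sg} reads $\Delta_zv=e^{2v}-|z|^4e^{-2v}$.

\begin{lemma}\label{lem:omega}
There is a unique solution $\omega$ on $S$ satisfying~\eqref{eq:sing}, and it
depends continuously on the gaps and offsets. In any band, at distance at least
$1/2$ from the cone points,
\begin{equation}\label{eq:bound}
\varphi(x,y)\leq C\exp\left(-\tfrac34\min\{y-t_i,\,t_j-y\}-\tfrac1{10}|x|\right),
\end{equation}
where $C$ depends only on $s$ and $B$. On $\mathcal C$ there is likewise a
unique solution $u$, which is radial and positive. As $T\to\infty$, the
function $\omega-u$ on $U_j$ tends smoothly to zero on compact subsets of
$\mathcal C$, uniformly in the gaps and offsets.
\end{lemma}

\begin{proof}
We work on the orientation cover, prescribing opposite singularities at the two
lifts of each cone point. The difference of two solutions is smooth, and tends
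to zero at infinity by Lemma~\ref{lem:decay}. By the maximum principle it
vanishes. In particular, a solution is automatically odd.

Fix a compactly supported function $\omega_0$ with the required singularities.
In a smooth conformal metric, the equation for $f=\omega-\omega_0$ has the form
$\Delta f=g_1e^{2f}-g_2e^{-2f}+g_3$, with smooth coefficients and
$g_1,g_2\geq0$. On any smooth compact domain we solve it with zero boundary
values by minimizing the associated convex functional. Lemma~\ref{lem:decay}
bounds these solutions at distance at least $1/2$ from the cone points and the
boundary. On $\{|z|\leq1\}$, the barriers $C$ and $|z|^2-C$ then give a
universal bound for $v$. Exhausting the surface, we get a solution. The same
bounds, elliptic regularity and uniqueness give the continuous dependence and
the convergence to $u$. Uniqueness also shows that $u$ is radial, and the
maximum principle shows that it is positive.

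The bands carrying a given label are stacked one above another, and their marks
are horizontally within $sB$ of each other. Beyond the marks they form a flat
half-plane. So the point $(x,y)$ in~\eqref{eq:bound} is the center of a flat
disk of radius
\[
\max\big\{\min\{y-t_i,t_j-y\},\ |x|-sB,\ 1/2\big\},
\]
and the estimate follows from Lemma~\ref{lem:decay}.
\end{proof}

The system~\eqref{eq:frame} extends across the cone points. Indeed, take
$w=z^2$ and rotate the frame by the angle $\arg z$. In the new frame, and in
complex notation, $dF$ is given by $e^v\,dz+e^{-v}\bar z^2d\bar z$, and the
connection form is $\theta+d\arg z=*dv$. Both are smooth. We thus obtain a map
$F_j:U_j\to\HH$, unique up to an orientation-preserving isometry, such that
$(F_j,y)$ is a minimal immersion with induced metric
$(e^v+|z|^2e^{-v})^2|dz|^2$. Note that $dF_j$ is conformal and preserves
orientation at $o_j$.

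By Lemma~\ref{lem:line} and~\eqref{eq:bound}, each ray $a$ leaving $o_j$
determines a null vector $\ell_j(a)$, computed for $F_j$ with the origin of $x$
at $o_j$. If we fix the frame at $o_j$, these vectors depend continuously on
the parameters. As $T\to\infty$ they converge to the corresponding vectors for
$u$. Since $u$ is radial, $u_y=0$ on the four rays of $\mathcal C$, and their
images are geodesic rays meeting at right angles. We conclude:
\begin{quote}
$(*)$\quad As $T\to\infty$, with $B$ fixed, the four vectors $\ell_j(\cdot)$
converge uniformly to fixed null vectors. These represent the vertices of a
square, in the same cyclic sense as the corresponding vertices of $Q_j$.
\end{quote}

\subsection{The interaction across a band}

Let $\beta$ be a band with labels $a,b$, adjacent to $o_j$. For large $T$ we
define its {\it defect} as
\[
D_\beta=\lambda\big(\ell_j(a),\ell_j(b)\big).
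\]
This is the number $\lambda(\ell^+,\ell^-)$ of Lemma~\ref{lem:line}. A
translation of $x$ multiplies $\ell^+$ and $\ell^-$ by reciprocal factors, so
$D_\beta$ depends only on $\omega|_\beta$. In particular, both cone points of a
bounded band give the same value. We write $\psi(H)=H^{-1/2}e^{-H}$.

\begin{lemma}\label{lem:defect}
If $\beta$ is a half-plane, then $D_\beta=0$. Let $\beta$ be a bounded band of
height $H=t_j-t_i$. Put $\sigma=1$ if its geodesic separates $Q_i$ from $Q_j$,
and $\sigma=-1$ otherwise. Then
\[
D_\beta=\big(\sigma c_0+o(1)\big)\,\psi(H)\qquad\text{as }T\to\infty,
\]
where $c_0>0$ is a universal constant. For fixed $B$, the error is uniform in
the gaps and offsets.
\end{lemma}

\begin{proof}
In a half-plane we apply~\eqref{eq:quadratic} on lines going to infinity, along
which $\delta\to0$.

Write a bounded band as $\R\times(0,H)$, with marks $(0,0)$ and $(\tau,H)$. Let
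$\epsilon_-,\epsilon_+\in\{\pm1\}$ be the signs of $\omega$ near the lower and
the upper mark. Then $\epsilon_-=1$ exactly when the orientation of $\beta$
agrees with that of $U_i$. Turning positively through $\beta$ around the lower
mark, we go from the ray $a$ to the ray $b$. Hence $\epsilon_-=1$ exactly when
$Q_i$ lies to the left of the geodesic from $p(a)$ to $p(b)$. Around the upper
mark we go from $b$ to $a$, so $\epsilon_+=1$ exactly when $Q_j$ lies to its
right. This shows that $\epsilon_-\epsilon_+=\sigma$.

Let $\mu=\sqrt{1+\xi^2}$ and
$f_\pm(\xi,y)=\frac12(\widehat\omega\pm\widehat{\omega_y}/\mu)$. On the middle
line, \eqref{eq:bound} gives $\delta=O(e^{-3H/8})$. So~\eqref{eq:quadratic}
becomes
\begin{equation}\label{eq:middle}
D_\beta=\frac1\pi\int_\R\operatorname{Re}\big(f_+\overline{f_-}\big)(\xi,H/2)
\,d\xi+O(e^{-3H/2}).
\end{equation}
Put $g=\sinh\omega\cosh\omega-\omega$. Equation~\eqref{eq:sg} gives
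$\partial_yf_-=-\mu f_--\widehat g/(2\mu)$, whence
\begin{equation}\label{eq:duhamel}
e^{\mu H/2}f_-(\xi,H/2)=e^{\mu}f_-(\xi,1)-
\int_1^{H/2}e^{\mu y}\,\frac{\widehat g(\xi,y)}{2\mu}\,dy .
\end{equation}
As $g=O(|\omega|^3)$, the $L^1$ and $L^2$ norms of $g(\cdot,y)$ are
$O(e^{-9y/4})$ for $1\leq y\leq H/2$.

When $|\xi|\geq1$ we have $\mu\geq\sqrt2$, and~\eqref{eq:duhamel} yields
\[
|f_-(\xi,H/2)|\leq e^{-\sqrt2(H/2-1)}|f_-(\xi,1)|+
\int_1^{H/2}e^{-\sqrt2(H/2-y)}|\widehat g(\xi,y)|\,dy .
\]
The $L^2$ norm of the right-hand side is $O(e^{-H/\sqrt2})$. Starting from the
upper line we get the same bound for $f_+$. So these frequencies contribute
$O(e^{-\sqrt2H})$ to~\eqref{eq:middle}.

When $|\xi|\leq1$ we have $\mu\leq\sqrt2<9/4$. Regard $u$ as a radial function
on the upper half-plane, and let $\Phi(\xi)$ be the right-hand side
of~\eqref{eq:duhamel} for $\omega=u$ and $H=\infty$. It is a continuous
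function on $[-1,1]$. By Lemma~\ref{lem:omega} and dominated convergence,
\[
e^{\mu H/2}f_-(\xi,H/2)\to\epsilon_-\Phi(\xi),\qquad
e^{i\xi\tau}e^{\mu H/2}f_+(\xi,H/2)\to\epsilon_+\Phi(\xi),
\]
uniformly on $[-1,1]$. The second limit is the first one applied to
$\omega(x+\tau,H-y)$. Now $|\tau|\leq B$, and the measures
$\psi(H)^{-1}e^{-\mu H}d\xi$ on $[-1,1]$ converge to $\sqrt{2\pi}$ times the
Dirac mass at zero. This gives the stated formula, with
$c_0=\sqrt{2/\pi}\,\Phi(0)^2$.

It remains to see that $\Phi(0)\neq0$. For $y\geq1$, the function
$I(y)=\int u\,dx$ is positive and satisfies $0\leq I''-I\leq Ce^{-3y/2}I$.
Being convex and tending to zero, it decreases. Hence $J=\frac12e^y(I-I')$
satisfies $J\geq\frac12e^yI>0$ and
\[
J'=-\tfrac12e^y(I''-I)\geq-Ce^{-3y/2}J .
\]
Therefore $\Phi(0)=\lim_{y\to\infty}J(y)>0$.
\end{proof}

\subsection{Closing the periods}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
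We must choose the gaps and offsets so that the maps $F_j$ fit together. Let
$P$ be close to $P^0$ and satisfy~\eqref{eq:adm}. For a label $a$ of move $j$,
whose neighbors in $Q_j$ are $b$ and $d$, define $\kappa_j(a)$ by
\begin{align*}
2\kappa_j(a)={}&\lambda(\ell_j(a),\ell_j(b))+\lambda(\ell_j(a),\ell_j(d))
-\lambda(\ell_j(b),\ell_j(d))\\
&-\lambda(P_a,P_b)-\lambda(P_a,P_d)+\lambda(P_b,P_d).
\end{align*}
For $0\leq j\leq s$, let $E_j$ be the sum of the defects of the $N$ bands that
meet the slab $\{t_j<y<t_{j+1}\}$. By Lemma~\ref{lem:defect}, $E_0=E_s=0$. We
consider the equations
\begin{align}
E_j&=L_j-L_0&&\text{for }0<j<s,\label{eq:period1}\\
\tau_\beta&=\kappa_j(a)-\kappa_i(a)&&\text{for each bounded band }\beta,
\label{eq:period2}
\end{align}
where $\beta$ goes from $t_i$ to $t_j$ and has the label $a$ at $x=+\infty$.
There is one equation for each gap and one for each offset, and all the terms
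are continuous.

By $(*)$, the numbers $\kappa_j(a)$ converge as $T\to\infty$ and $P\to P^0$,
and their limits do not depend on $B$. Fix $B$ larger than twice the largest
absolute value of these limits. For $T$ large and $P$ close to $P^0$, the
right-hand side of~\eqref{eq:period2} then lies in $(-B,B)$.

By item 2 of Definition~\ref{def:chain}, one or two of the bands in the sum
$E_j$ have height exactly $T_j$, and their sign is $\sigma_j$. The others are
half-planes or have height at least $T_j+T$. By Lemma~\ref{lem:defect}, we can
fix $T$ so large that, for all gaps at least $T$ and all offsets in $[-B,B]$,
\[
\tfrac12c_0\,\psi(T_j)\leq\sigma_jE_j\leq3c_0\,\psi(T_j),\qquad 0<j<s .
\]
Using admissibility, we now choose $P$, and after it $T'>T$, such that
\[
3c_0\,\psi(T')<\sigma_j(L_j-L_0)<\tfrac12c_0\,\psi(T),\qquad 0<j<s .
\]
Consider the box $T\leq T_j\leq T'$, $|\tau_\beta|\leq B$. For each of our
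equations, the difference of its two sides has opposite signs on the two faces
where the corresponding variable is extreme. The Poincar\'e--Miranda
theorem~\cite{miranda} provides a common solution, which we fix.

If move $j$ replaces $ab,cd$ by $bc,da$, then $E_j-E_{j-1}$ is the
invariant~\eqref{eq:cross} of $\ell_j(a),\ell_j(b),\ell_j(c),\ell_j(d)$, and
$L_j-L_{j-1}$ is that of $P_a,P_b,P_c,P_d$. They agree for $1\leq j\leq s$,
by~\eqref{eq:period1} and $L_s=L_0$. By $(*)$, the two quadruples also have the
same cyclic sense. After composing $F_j$ with an orientation-preserving
isometry, we may thus assume that they represent the same ideal points. The
definition of $\kappa_j$ then gives
\[
\ell_j(a)=e^{\kappa_j(a)}P_a\qquad\text{for each label $a$ of move $j$}.
\]

Let $\beta$ be a bounded band as in~\eqref{eq:period2}, with labels $a,b$.
By~\eqref{eq:flip}, both $F_i$ and $F_j$ solve~\eqref{eq:frame} in the
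coordinates of $\beta$. So $F_j=\gamma F_i$ there, for an
orientation-preserving isometry $\gamma$. Since the upper mark is at
$x=\tau_\beta$, equation~\eqref{eq:period2} gives
\[
\gamma\,\ell_i(a)=e^{-\tau_\beta}\ell_j(a)=e^{\kappa_i(a)}P_a=\ell_i(a).
\]
Moreover, $\gamma$ fixes the ideal point of $P_b$. It is therefore a
translation along the geodesic from $P_b$ to $P_a$ that fixes the vector $P_a$,
that is, the identity.

The maps $F_j$ thus define a map $F:S\to\HH$, and $(F,y)$ is a minimal
immersion. It is complete, as its metric is at least the flat one. Its
curvature form is $-\Delta\log\cosh\omega\,dx\,dy$. Near a cone point
$\log\cosh\omega+\log|z|$ is smooth, and at infinity $\nabla\omega$ decays
exponentially. Green's formula then gives the total curvature $-2\pi s$.
\end{proof}

\subsection{Chains in the regular hexagon}

Take $V=\Z/6\Z$ and $P_i=(1,\cos\theta_i,\sin\theta_i)$, so that
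\[
\lambda(P_i,P_j)=2\log\left|\sin\tfrac12(\theta_i-\theta_j)\right| .
\]
We let $P^0$ be the regular ideal hexagon $\theta_i=i\pi/3$. The quadrilateral
$K_i$ with vertices $i-1,i,i+1,i+3$ is symmetric about one of its diagonals, so
it is a square. Consider the pairings
$Y_i=\big\{\{i-1,i\},\{i+1,i+3\},\{i+2,i+4\}\big\}$, namely
\begin{gather*}
Y_0=\{50,13,24\},\qquad Y_1=\{01,24,35\},\qquad Y_2=\{12,35,40\},\\
Y_3=\{23,40,51\},\qquad Y_4=\{34,51,02\}.
\end{gather*}
A move in $K_i$ takes $Y_i$ to $Y_{i+1}$, and another takes it back. Both
$K_{i-1}$ and $K_i$ have the edge $\{i-1,i\}$ of the hexagon as a side, and
they lie on the same side of it. Hence any walk along $Y_0,\dots,Y_4$ that
visits $Y_0$ and $Y_3$ is a chain with all $\sigma_j=-1$. Its graph $G$
contains the triangle $12,23,13$, so it is not bipartite.

Let $L(Y_i)$ be the sum of $\lambda$ over the pairs of $Y_i$, and deform the
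hexagon by $\theta_i=i\pi/3+\varepsilon v_i$. Since $\cot(\pi/6)=\sqrt3$ and
$\cot(\pi/3)=1/\sqrt3$,
\[
\sqrt3\,\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}L(Y_i)=
3(v_i-v_{i-1})+(v_{i+3}-v_{i+1})+(v_{i+4}-v_{i+2}).
\]
We will use two deformations, for which this expression takes the following
values:
\[
\begin{array}{c|c|rrrrr}
 &(v_0,\dots,v_5)&Y_0&Y_1&Y_2&Y_3&Y_4\\ \hline
\mathrm{I}&(1,0,-1,1,0,-1)&8&-4&-4&8&-4\\
\mathrm{II}&(0,0,0,0,1,-1)&4&0&-2&0&4
\end{array}
\]
Deformation I preserves the rotation $i\mapsto i+3$, which takes $Y_0$ to
$Y_3$. Deformation II preserves the reflection $i\mapsto3-i$, which takes $Y_0$
to $Y_4$. So the equalities $L(Y_3)=L(Y_0)$ in the first case, and
$L(Y_4)=L(Y_0)$ in the second, hold exactly.

\medskip
\noindent{\it One end and least total curvature.}
Deformation I, with small $\varepsilon>0$, shows that $Y_0,Y_1,Y_2,Y_3$ is
admissible. The graph $Y_0\cup Y_3$ is the single cycle $5,0,4,2,3,1$. So
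Proposition~\ref{prop:chain} gives a non-orientable surface with one end and
$\chi=0$: a M\"obius strip with total curvature $-6\pi$. Similarly, deformation
II shows that $Y_0,Y_1,Y_2,Y_3,Y_4$ is admissible, and $Y_0\cup Y_4$ is the
cycle $5,0,2,4,3,1$. We get a once-punctured Klein bottle with total curvature
$-8\pi$.

In either chain we can replace $Y_2$ by $Y_2,Y_1,Y_2$ as many times as we like.
This adds no new inequality to~\eqref{eq:adm}, and each time $s$ increases by
two. For every $k\geq1$ we thus have an admissible chain with $N=3$, $s=k+2$
and one end. Its surface has $\chi=1-k$, so its genus is $k$.

\medskip
\noindent{\it Three planar ends.}
By deformation II, the chain $Y_0,Y_1,Y_2,Y_3,Y_2,Y_1,Y_0$ is admissible. It
gives a surface with three ends and genus two. The same replacement produces
all even genera.

\medskip
\noindent{\it More ends.}
To any of these chains add two labels $c,d$, with $P_c=P_2$ and $P_d=P_4$, and
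add the pair $cd$ to every pairing. Immediately after the first move, insert
the move from $01,cd$ to $1c,d0$, followed by its inverse. Both take place in
$K_1$, and all the signs are still $-1$. The two new values of $L_j-L_0$ are
$L(Y_2)-L(Y_0)$ and $L(Y_1)-L(Y_0)$, so the new chain is admissible. Now $N$
has grown by one, $s$ by two, and there is one more end. The genus is therefore
unchanged. This operation can be repeated.

\medskip
\noindent{\it More curvature.}
Take one of the chains obtained so far whose walk in the hexagon finishes at
$Y_3$ or $Y_4$. The table shows that $L_s-L_0$ has non-zero differential at
$P^0$. By perturbing a solution of~\eqref{eq:adm}, we find $P$ arbitrarily
close to $P^0$ with $L_s>L_0$ and $L_j<L_0$ for $0<j<s$.

We append $l\geq1$ moves to the chain. Each of them removes a pair $ab$ created
by the preceding move, and a pair $cd$ of new labels, which we add to all the
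earlier pairings. We place $p(c),p(d)$ so that the geodesic of $ab$ separates
the new square from the preceding one. The new signs are then $+1$. By moving
$P_c$ slightly we can give any small value to the invariant~\eqref{eq:cross} of
the new quadrilateral. We choose these values successively to be
$0,\dots,0,L_0-L_s$. The longer chain is then admissible. Both $N$ and $s$ have
grown by $l$. Each new move replaces an edge $ab$ of $W_0\cup W_s$ by the path
$b,c,d,a$, so the number of ends and the genus do not change.

\medskip
Together with Proposition~\ref{prop:chain}, these constructions prove the
following result.

\begin{theorem}\label{th:examples}
For any integers $k\geq1$, $n\geq1$ and $d\geq k+2n$, there is a complete
non-orientable minimal surface in $\HR$ with genus $k$, $n$ ends and total
curvature $-2\pi d$. If $k$ is even and $n\geq3$, there is also one with
$d=k+2n-2$, all of whose ends are planar.
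\end{theorem}

\section{The least total curvature}\label{sec:least}

\begin{theorem}\label{th:main}
Let $M$ be a complete non-orientable minimal surface in $\HR$ with finite total
curvature, genus $k$ and $n$ ends. Then $M$ is proper, and $C(M)=-2\pi d$ for
an integer
\begin{equation}\label{eq:lower}
d\geq k+n-2+\max\{3,n\}.
\end{equation}
In particular $d\geq k+2$, with equality if and only if $n=1$ and $m_1=2$.
Conversely, for every $k\geq1$ and every integer $d\geq k+2$ there is such a
surface, with one end, genus $k$ and total curvature $-2\pi d$.
\end{theorem}

\begin{proof}
The last assertion is the case $n=1$ of Theorem~\ref{th:examples}.
By~\eqref{eq:total} we have $d=k+n-2+N$, and we know that $N\geq n$. It remains
to prove that $M$ is proper and $N\geq3$. Properness is known
(see~\cite{hmr,hnst}), but we need a quantitative form of it. We then use the
classical argument by which a density of at most two forces embeddedness, as
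in~\cite{eww}.

Let $X$ be the immersion and fix $q\in M$. Denote by $\rho$ the intrinsic
distance to $q$, and by $r$ the ambient distance to $X(q)$. By
Theorem~\ref{th:hr}, $\omega\to0$ at the ends. So on the $i$-th end both the
induced metric and $|dw|^2$ are asymptotic to the metric of a flat cone of
angle $2\pi(m_i+1)$. It follows that
\[
\operatorname{Area}\{\rho<R\}=\big(N+o(1)\big)\pi R^2 .
\]
It also follows, by Lemma~\ref{lem:decay}, that $|A|$ decays exponentially in
$\rho$.

Since $\HR$ is a Hadamard manifold, the ambient Hessian of $r^2/2$ is at least
the metric. Along any minimizing geodesic of $M$ starting at $q$ we thus have
$(r^2/2)''\geq1-\rho|A|$. Integrating twice, $r^2\geq\rho^2-C\rho$, with $C$
independent of the geodesic. So $\rho\leq r+C$. Hence $X$ is proper, and the
area $a(R)$ of $\{r<R\}\subset M$ satisfies
\[
\limsup_{R\to\infty}\frac{a(R)}{\pi R^2}\leq N .
\]

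By minimality, $\Delta_M(r^2/2)\geq2$, so that
$2a(R)\leq R\int_{\{r=R\}}|\nabla_Mr|$ for almost every $R$. The coarea formula
then gives
\[
\left(\frac{a(R)}{R^2}\right)'\geq\frac1{R^2}\int_{\{r=R\}}
\frac{1-|\nabla_Mr|^2}{|\nabla_Mr|}.
\]
We integrate from $0$ to $\infty$. If $\Theta$ is the number of preimages of
$X(q)$, we obtain
\[
\pi\Theta+\int_M\frac{1-|\nabla_Mr|^2}{r^2}\leq\pi N .
\]

Suppose that $N\leq2$ and $\Theta\geq2$. Then $|\nabla_Mr|=1$ wherever $r>0$.
The proper function $r^2$ has no positive critical value, so $M$ deformation
retracts onto $\{r\leq\varepsilon\}$ for any $\varepsilon>0$. For small
$\varepsilon$ this set consists of $\Theta$ disjoint disks, which contradicts
the connectedness of $M$. As $q$ was arbitrary, $N\leq2$ would make $X$ a
proper embedding. But $\HR$ is diffeomorphic to $\R^3$, where properly embedded
surfaces are orientable. Therefore $N\geq3$.
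\end{proof}

\begin{remark}
One may also prescribe the number of ends. Theorem~\ref{th:examples} shows
that~\eqref{eq:lower} is sharp when $n=1$, and when $k$ is even and $n\geq3$.
For $n\geq2$, the only values of $d$ that we leave undecided are $k+2n-1$ and,
when $k$ is odd and $n\geq3$, $k+2n-2$.
\end{remark}

\end{document}
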